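\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Rate of Convergence via a Determinant Martingale]{Rate of Convergence to the Circular Law via a Determinant Martingale}
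\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary, self-contained proof of the theorem of G\"otze and Jalowy that the spectral distribution of a random matrix with independent entries approaches the Circular Law at rate $n^{-1/2+\epsilon}$ in Kolmogorov distance. We reveal the rows in a greedy order and follow the conditional second moment of the characteristic polynomial. No Hermitization, local law or least singular value estimate is used. The argument needs only bounded fourth moments and gives the rate $n^{-1/2}\log^{3/2}n$, uniformly over convex sets and including the spectral edge.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

The eigenvalues of a large, suitably scaled matrix with independent entries fill the unit disc uniformly. This is the \emph{Circular Law}, which was developed by Ginibre \cite{Gin65}, Girko \cite{Gir85}, Bai \cite{Bai97} and many others, and proved for i.i.d.\ entries of finite variance by Tao and Vu \cite{TV10}. Its history is told in \cite{BC12}. Quantitative versions usually rest on a fine analysis of singular values. We show that a nearly optimal rate can be read off from the second moment of the determinant instead.

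Let $X=(X_{ij})_{1\le i,j\le n}$ be a real or complex random matrix, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $X/\sqrt n$, and put
\begin{align*}
\mu_n=\frac1n\sum_{j=1}^n\delta_{\lambda_j},\qquad d\mu_\infty(z)=\frac1\pi\eins_{B_1(0)}(z)\,dz.
\end{align*}
Here $B_R(z_0)$ is the open disc of radius $R$ around $z_0$ and $dz$ is planar Lebesgue measure.

\begin{definition}\label{def:cond}
Suppose that the $X_{ij}$ are independent, $\IE X_{ij}=0$ and $\IE\abs{X_{ij}}^2=1$.
\begin{enumerate}
\item[(A)] \emph{Condition (A)} holds if, for each $p$, the moments $\IE\abs{X_{ij}}^p$ are bounded uniformly in $i,j,n$.
\item[(F)] \emph{Condition (F)} holds if $\IE\abs{X_{ij}}^4\le\kappa$ for some constant $\kappa\ge1$ and all $i,j,n$.
\end{enumerate}
\end{definition}

Thus (F) is weaker than (A). The entries may have different laws and atoms, and their real and imaginary parts may be dependent. The main theorem of G\"otze and Jalowy \cite{GJ21} says that under (A), for all $\epsilon,Q>0$ and large $n$,
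\begin{align}\label{eq:GJ}
D_n:=\sup_{z_0\in\IC,\,R>0}\abs{(\mu_n-\mu_\infty)(B_R(z_0))}\le n^{-1/2+\epsilon}
\end{align}
with probability at least $1-n^{-Q}$. They also show, by a computation for Gaussian entries, that the exponent $1/2$ cannot be improved.

As in their work, the two measures will be compared through their logarithmic potentials
\begin{align*}
U_n(z)=-\frac1n\log\abs{\det\Big(\frac X{\sqrt n}-z\Big)},\qquad
U_\infty(z)=\begin{cases}\frac12(1-\abs z^2),&\abs z\le1,\\-\log\abs z,&\abs z>1.\end{cases}
\end{align*}
The rescaled difference $u=2n(U_\infty-U_n)$ satisfies
\begin{align}\label{eq:Poisson}
\Delta u=4\pi n(\mu_n-\mu_\infty)
\end{align}
as a distribution. Our starting point is that the mean of $e^u$ is explicit.

\begin{lemma}\label{lem:SecondMoment}
Under (F) we have, for all $w,z\in\IC$,
\begin{align*}
\Phi_n(w):=\IE\abs{\det(X-w)}^2=n!\sum_{j=0}^n\frac{\abs w^{2j}}{j!}
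\qquad\text{and}\qquad 1\le\IE e^{u(z)}\le3n.
\end{align*}
\end{lemma}

Markov's inequality therefore bounds $u$ from above by $\mathcal O(\log n)$, and the whole problem is to find a lower bound. That bound and the resulting rates are stated in Section \ref{sec:Main} and proved in Sections \ref{sec:Lower} and \ref{sec:Rates}. The Appendix contains two routine moment computations.

We write $a\lesssim b$ if $a\le cb$ for a constant $c$ depending only on $\kappa$ and $Q$. The threshold for ``large $n$'' also depends only on these two parameters. The symbol $\norm\cdot$ denotes the Euclidean or operator norm, $\norm\cdot_{\HS}$ the Hilbert--Schmidt norm, and $\fint$ an average with respect to Lebesgue measure.

\section{Main Results}\label{sec:Main}

\subsection{Lower Bound for the Determinant}
A lower bound on $\abs{\det(X-w)}$ at a prescribed point $w$ includes a bound on the probability that $X-w$ is singular, which is delicate for discrete entries. It is much easier to find \emph{some} nearby point at which the determinant is large. By subharmonicity, this will be enough.

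\begin{theorem}\label{thm:Lower}
Assume (F) and let $Q>0$. There is a constant $c=c(\kappa,Q)$ such that for large $n$ and every $w_0\in\IC$ with $\abs{w_0}\le n$,
\begin{align*}
\IP\left(\max_{\abs{w-w_0}=1}\frac{\abs{\det(X-w)}^2}{\Phi_n(w)}\ge e^{-c\log^3n}\right)\ge1-n^{-Q}.
\end{align*}
\end{theorem}

To prove it, we average $\abs{\det(X-w)}^2$ over the circle and follow the conditional expectation of this average as the rows are revealed. Each row multiplies it by a factor of mean one. Two observations control these factors.

First, among any $m$ hidden rows there is one whose factor has variance $\mathcal O(1/m)$. If we always reveal such a row, the variances add up to $\mathcal O(\log n)$. Second, a very small factor forces an associated matrix to have many prescribed approximate eigenvectors with distinct eigenvalues. These vectors are linearly independent, so the new row has to satisfy many independent linear constraints, which is exponentially unlikely.

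\subsection{Rate of Convergence}
Lemma \ref{lem:SecondMoment} and Theorem \ref{thm:Lower} lead to the following estimate.

\begin{theorem}\label{thm:Rate}
Assume (F) and let $Q>0$. There is a constant $c=c(\kappa,Q)$ such that for large $n$, with probability at least $1-n^{-Q}$,
\begin{align*}
\abs{\mu_n(C)-\mu_\infty(C)}\le c\,\frac{\log^{3/2}n}{\sqrt n}
\end{align*}
simultaneously for all convex Borel sets $C\subseteq\IC$.
\end{theorem}

Since discs are convex and (A) implies (F), this contains \eqref{eq:GJ}.

\begin{corollary}[\cite{GJ21}]\label{cor:GJ}
Assume (A) and let $\epsilon,Q>0$. Then $\IP(D_n\le n^{-1/2+\epsilon})\ge1-n^{-Q}$ for all sufficiently large $n$.
\end{corollary}

Taking quadrants for $C$ gives the companion result of \cite{GJ21} on two-dimensional distribution functions.

\subsection{Discussion}
The proof in \cite{GJ21} combines a smoothing inequality and Monte Carlo sampling with pointwise concentration of $U_n$. The concentration comes from two deep results: the local law of Alt, Erd\H os and Kr\"uger \cite{AEK21}, whose edge case uses cusp fluctuation averaging, and the least singular value bound of Tao and Vu \cite{TV08}, which uses inverse Littlewood--Offord theory. Earlier concentration estimates for $U_n$ are in \cite{TV15,GNT17}, and Jalowy \cite{Jal21} used local laws to obtain the rate $n^{-1/2}$ up to logarithms in the bulk. We know of no previous proof of \eqref{eq:GJ} that avoids a local law. Here both deep inputs are replaced by Section \ref{sec:Lower}, which uses linear algebra and the inequalities of Markov and Paley--Zygmund. It does not distinguish between bulk and edge.

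The closest work in method is that of Han and Song \cite{HS26}, who also compare $\log\abs{\det}^2$ with $\log\IE\abs{\det}^2$. Using a fourth moment estimate for the determinant and concentration under resampling of rows, they obtain an error $o(n)$. They treat very general variance profiles, under a Dini condition on the entries that excludes atoms. For \eqref{eq:GJ} one needs an error $n^{o(1)}$, and atoms must be allowed. Outside the unit disc, second moments of the characteristic polynomial were used by Bordenave, Chafa\"\i{} and Garc\'\i a-Zelada \cite{BCG22} to study the spectral radius.

Several steps below adapt known ideas. At the single point $w=0$ our martingale reduces to Girko's method of perpendiculars, see \cite{NV14,BPZ15}, in which the order of the rows plays no role. Sah, Sahasrabudhe and Sawhney \cite{SSS23} combined gradual exposure with crude small ball estimates to simplify the sparse Circular Law, working with singular values. The second half of the proof of Lemma \ref{lem:Eigenvectors} is a quantitative form of Odlyzko's argument \cite{Odl88}. Passing from a global upper bound and a lower bound at one point to an $L^1$ bound is familiar from random analytic functions, see Sodin and Tsirelson \cite{ST05}. The final mollification is that of \cite{GJ21}, carried out for convex sets. What we add are the two observations described after Theorem \ref{thm:Lower}.

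\section{Proof of the Lower Bound}\label{sec:Lower}

Assume (F). Let $x_1,\dots,x_n$ be the rows of $X$, let $e_1,\dots,e_n$ be the standard basis of $\IC^n$, and put $[n]=\{1,\dots,n\}$. The moment assumptions enter through the following standard facts, which are verified in the Appendix.

\begin{lemma}\label{lem:Row}
Let $P$ be a deterministic orthogonal projection on $\IC^n$, $b\in\IC^n$ and $\zeta\in\IC$.
\begin{enumerate}
\item[(i)] For each $k$, the variable $q=\norm{P(x_k-b)}^2$ satisfies $\IE q=\rank P+\norm{Pb}^2$ and $\Var q\le12\kappa\,\IE q$.
\item[(ii)] Each entry satisfies $\IP(\abs{X_{ij}-\zeta}\le1/2)\le e^{-1/(16\kappa)}$.
\end{enumerate}
\end{lemma}

For a set $T\subseteq[n]$ of hidden rows, let $\IE_T$ and $\IP_T$ denote integration over $(x_i)_{i\in T}$ with the other rows held fixed, and define
\begin{align*}
M_T(w)=\IE_T\abs{\det(X-w)}^2.
\end{align*}
Given $T$ and $w$, associate with each $S\subseteq T$ the family of vectors
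\begin{align}\label{eq:Family}
x_i-we_i\quad(i\notin T),\qquad -we_i\quad(i\in S).
\end{align}
Let $G_S$ be its Gram determinant, equal to $1$ for the empty family, and let $P_S$ be the projection onto the orthogonal complement of its span. Neither depends on the hidden rows. By the base times height formula, adjoining a vector $y$ to the family multiplies $G_S$ by $\norm{P_Sy}^2$. We abbreviate $T\setminus\{k\}$ to $T\setminus k$.

\begin{lemma}\label{lem:Gram}
Let $\abs T=m$. Then
\begin{align}\label{eq:Gram}
M_T(w)=\sum_{S\subseteq T}(m-\abs S)!\,G_S,
\end{align}
and for each $k\in T$,
\begin{align}\label{eq:GramStep}
M_{T\setminus k}(w)=\sum_{S\subseteq T\setminus k}(m-1-\abs S)!\,G_S\norm{P_S(x_k-we_k)}^2.
\end{align}
The total weights $a_k(w)=\sum_{S\subseteq T\setminus k}(m-1-\abs S)!\,G_S$ in \eqref{eq:GramStep} satisfy
\begin{align}\label{eq:Weights}
\sum_{k\in T}a_k(w)\le M_T(w).
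\end{align}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, both sides of \eqref{eq:Gram} equal $\abs{\det(X-w)}^2$. For $m\ge1$, formula \eqref{eq:Gram} for the set $T\setminus k$ becomes \eqref{eq:GramStep} by the base times height formula. If $G_S\ne0$, then $\rank P_S=m-\abs S$. Hence Lemma \ref{lem:Row}(i) gives, for every $S\subseteq T\setminus k$,
\begin{align*}
\IE_T\,G_S\norm{P_S(x_k-we_k)}^2=(m-\abs S)G_S+G_{S\cup\{k\}}.
\end{align*}
Applying $\IE_T$ to \eqref{eq:GramStep} now yields \eqref{eq:Gram}. Finally, each $S\subsetneq T$ occurs in $a_k(w)$ for exactly $m-\abs S$ indices $k$. So the left side of \eqref{eq:Weights} is the sum \eqref{eq:Gram} without the term $S=T$.
\end{proof}

Inequality \eqref{eq:Weights} will provide a row of small variance. The next lemma will exclude very small factors.

\begin{lemma}\label{lem:Eigenvectors}
Let $1\le K\le n\le L$ and $L\ge64$. Fix unit vectors $v_1,\dots,v_K\in\IC^n$ and points $w_1,\dots,w_K\in\IC$ with $\abs{w_j}\le L$ and $\abs{w_i-w_j}\ge1/L$ for $i\ne j$. Let $Y$ be an $n\times n$ matrix whose $k$-th row is $x_k$ and whose other rows are deterministic. Then
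\begin{align*}
\IP\big(\norm Y\le L\text{ and }\norm{(Y-w_j)v_j}\le L^{-5K}\text{ for all }j\le K\big)\le e^{-K/(16\kappa)}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\delta=L^{-5K}$ and $H=L^{3K}$. Call the event $\Omega$. We may assume that it is nonempty, and we fix one value $Y_0$ taken by $Y$ on $\Omega$.

We first use Lagrange interpolation to show that the $v_j$ are linearly independent, in a quantitative sense. Let $v=\sum_i\gamma_iv_i$ and choose $j$ with $\abs{\gamma_j}$ maximal. The commuting matrices $F_i=(Y_0-w_i)/(w_j-w_i)$, $i\ne j$, satisfy
\begin{align*}
\norm{F_i}\le2L^2\le L^3,\qquad\norm{F_iv_i}\le L\delta,\qquad\norm{F_iv_j-v_j}\le L\delta.
\end{align*}
Their product $F$ therefore satisfies $\norm F\le H$ and $\norm{Fv_i}\le H\delta$ for $i\ne j$. By telescoping, $\norm{Fv_j-v_j}\le KL^{3(K-1)}L\delta\le H\delta$. Consequently
\begin{align*}
H\norm v\ge\norm{Fv}\ge(1-KH\delta)\abs{\gamma_j}\ge\tfrac12\max_i\abs{\gamma_i}.
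\end{align*}
In particular, the span $V$ of the $v_i$ has dimension $K$. On $\Omega$ we have $\norm{(Y-Y_0)v_i}\le2\delta$ for every $i$, and hence
\begin{align}\label{eq:Constraints}
\norm{(Y-Y_0)v}\le4KH\delta\norm v\le4K\sqrt n\,L^{-2K}\norm v_\infty\le\tfrac12\norm v_\infty\qquad(v\in V).
\end{align}

Since $\dim V=K$, we can choose recursively vectors $b_1,\dots,b_K\in V$ and indices $i_1,\dots,i_K$ such that $b_l$ vanishes at the coordinates $i_1,\dots,i_{l-1}$ and $b_l(i_l)=\norm{b_l}_\infty=1$. By \eqref{eq:Constraints}, $\Omega$ is contained in each of the events
\begin{align*}
\Omega_l=\{\norm{(Y-Y_0)b_l}\le1/2\}.
\end{align*}
Given all entries except $X_{ki_l}$, the event $\Omega_l$ confines $X_{ki_l}$ to a closed disc of radius $1/2$. The events $\Omega_{l+1},\dots,\Omega_K$ do not depend on this entry. Lemma \ref{lem:Row}(ii) thus gives
\begin{align*}
\IP(\Omega_l\cap\dots\cap\Omega_K)\le e^{-1/(16\kappa)}\,\IP(\Omega_{l+1}\cap\dots\cap\Omega_K),
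\end{align*}
and the claim follows by iteration.
\end{proof}

Now let $n\ge8$ and $\abs{w_0}\le n$, and discretize the circle by
\begin{align*}
W=\{w\in\IC:(w-w_0)^{4n^2}=1\}.
\end{align*}
Distinct points of $W$ are at least $n^{-2}$ apart. We write $M_T$ and $a_k$, without an argument, for the averages of $M_T(w)$ and $a_k(w)$ over $w\in W$.

Expand $\det(X-w)=\sum_{j=0}^np_j(w-w_0)^j$, where $\abs{p_n}=1$. The average of $\abs{\det(X-w)}^2$ over $W$ is $\sum_j\abs{p_j}^2$, and by Cauchy--Schwarz each value on $W$ is at most $n+1$ times this average. Applying $\IE_T$, we obtain
\begin{align}\label{eq:Spread}
M_T\ge1\qquad\text{and}\qquad M_T(w)\le2nM_T\quad(w\in W).
\end{align}

\begin{proposition}\label{prop:Step}
Let $K\in[n]$ and $L\ge n^2$. Fix a set $T$ of size $m\ge1$ and the rows outside $T$. Let $k$ be the smallest index in $T$ that minimizes $a_k$. Then $R=M_{T\setminus k}/M_T$ satisfies
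\begin{gather}
\IE_TR=1,\qquad\IE_T(R-1)^2\le\frac{12\kappa}m,\label{eq:Variance}\\
\IP_T\big(R<L^{-14K},\ \norm X_{\HS}\le L\big)\le e^{-K/(16\kappa)}.\label{eq:Tail}
\end{gather}
\end{proposition}

\begin{proof}
The index $k$ does not depend on the hidden rows, so $\IE_TR=1$ by Fubini's theorem. Averaging \eqref{eq:GramStep} over $W$, we can write $M_{T\setminus k}=\sum_\alpha c_\alpha q_\alpha$, where $c_\alpha\ge0$, $\sum_\alpha c_\alpha=a_k$, and each $q_\alpha$ is as in Lemma \ref{lem:Row}(i). By Cauchy--Schwarz,
\begin{align*}
\IE_T(M_{T\setminus k}-M_T)^2\le a_k\sum_\alpha c_\alpha\IE_T(q_\alpha-\IE_Tq_\alpha)^2\le12\kappa\,a_kM_T.
\end{align*}
Since $a_k\le M_T/m$ by \eqref{eq:Weights}, this proves \eqref{eq:Variance}.

For \eqref{eq:Tail}, let $J$ be the number of points $w\in W$ with $M_T(w)\ge M_T/2$. From \eqref{eq:Spread} we get $1\le\frac12+\frac{2nJ}{4n^2}$, that is, $J\ge n$. Choose $K$ such points $w_1,\dots,w_K$. Bounding the projections in \eqref{eq:GramStep} by the identity and applying $\IE_T$ gives
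\begin{align}\label{eq:WeightLower}
\tfrac12M_T\le M_T(w_j)\le(n+\abs{w_j}^2)\,a_k(w_j)\le L^2a_k(w_j).
\end{align}

Let $Y$ be obtained from $X$ by replacing the rows in $T\setminus k$ by zero. For each $j$, choose a unit vector $v_j$ annihilated by the $n-1$ rows of $Y-w_j$ other than the $k$-th. The choices of $w_j$ and $v_j$ do not involve the hidden rows. For $w=w_j$ and $S\subseteq T\setminus k$, the family \eqref{eq:Family} consists of some of these $n-1$ rows. Thus the conjugate vector $\overline{v_j}$ lies in the range of $P_S$, and
\begin{align*}
\norm{P_S(x_k-w_je_k)}\ge\abs{\langle x_k-w_je_k,\overline{v_j}\rangle}=\norm{(Y-w_j)v_j}.
\end{align*}
Together with \eqref{eq:GramStep}, \eqref{eq:WeightLower} and $8n^2\le L^2$, this yields
\begin{align*}
R\ge\frac{M_{T\setminus k}(w_j)}{4n^2M_T}\ge\frac{a_k(w_j)}{4n^2M_T}\norm{(Y-w_j)v_j}^2\ge L^{-4}\norm{(Y-w_j)v_j}^2.
\end{align*}
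Hence $R<L^{-14K}$ forces $\norm{(Y-w_j)v_j}\le L^{-5K}$ for all $j$. As $\norm Y\le\norm X_{\HS}$, Lemma \ref{lem:Eigenvectors} gives \eqref{eq:Tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lower}]
Put
\begin{align*}
L=n^{Q+2},\qquad K=\lceil16\kappa(Q+2)\log n\rceil,\qquad\ell=14K\log L\lesssim\log^2n,
\end{align*}
and take $n$ so large that $K\le n$. Starting from $T_n=[n]$, obtain $T_{m-1}$ from $T_m$ by removing the index selected in Proposition \ref{prop:Step}, and reveal the corresponding row. Set $R_m=M_{T_{m-1}}/M_{T_m}$.

For any fixed chain $t_n\supset\dots\supset t_m$, the event $\{T_n=t_n,\dots,T_m=t_m\}$ depends only on the rows outside $t_m$. On this event the same is true of $R_n,\dots,R_{m+1}$. Conditionally on the past, the hidden rows therefore keep their original joint law, and \eqref{eq:Variance} and \eqref{eq:Tail} apply to $R_m$. Since $\IE\norm X_{\HS}^2=n^2$, a union bound gives
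\begin{align}\label{eq:NoDrop}
\IP\Big(\min_mR_m<e^{-\ell}\Big)\le\frac{n^2}{L^2}+ne^{-K/(16\kappa)}\le2n^{-Q-1}.
\end{align}

To bound the product of the $R_m$ from below, we use the truncated negative power $g(t)=t^{-1/\ell}\eins_{\{t\ge e^{-\ell}\}}$. It satisfies
\begin{align*}
0\le g(t)\le1-\frac{t-1}\ell+8(t-1)^2\qquad(t>0).
\end{align*}
For $t\ge1/2$ this is Taylor's formula, since $\ell\ge1$ and the second derivative of $t^{-1/\ell}$ is at most $16$ there. For $t<1/2$ the right side is at least $3$, whereas $g\le e$. By \eqref{eq:Variance}, the conditional mean of $g(R_m)$ given the past is at most $1+96\kappa/m$. Hence
\begin{align*}
\IE\prod_{m=1}^ng(R_m)\le\prod_{m=1}^n\Big(1+\frac{96\kappa}m\Big)\le(en)^{96\kappa}.
\end{align*}
Outside the event in \eqref{eq:NoDrop}, the product on the left telescopes to $(M_{[n]}/M_\emptyset)^{1/\ell}$. By Markov's inequality, with probability at least $1-3n^{-Q-1}\ge1-n^{-Q}$,
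\begin{align*}
\log\frac{M_{[n]}}{M_\emptyset}\le\ell\log\big(n^{Q+1}(en)^{96\kappa}\big)\lesssim\log^3n.
\end{align*}
This proves the theorem, because
\[
\frac{M_\emptyset}{M_{[n]}}=\frac{\sum_{w\in W}\abs{\det(X-w)}^2}{\sum_{w\in W}\Phi_n(w)}\le\max_{w\in W}\frac{\abs{\det(X-w)}^2}{\Phi_n(w)}.\qedhere
\]
\end{proof}

\section{Proof of the Rate of Convergence}\label{sec:Rates}

\begin{proof}[Proof of Theorem \ref{thm:Rate}]
Put $r=n^{-1/2}\log^{3/2}n$, so that $nr^2=\log^3n$. We first show that with probability at least $1-n^{-Q}$,
\begin{align}\label{eq:LocalL1}
\fint_{B_r(z)}\abs u\lesssim nr^2\qquad\text{for all }z\in B_2(0).
\end{align}
By the definition of $u$ and Lemma \ref{lem:SecondMoment}, for every $z$,
\begin{align*}
e^{u(z)}\ge\frac{e^{u(z)}}{\IE e^{u(z)}}=\frac{\abs{\det(X-\sqrt nz)}^2}{\Phi_n(\sqrt nz)}.
\end{align*}
For large $n$, the grid $r(\IZ+i\IZ)\cap B_3(0)$ has at most $n$ points. For each grid point $z_0$, apply Theorem \ref{thm:Lower} with $w_0=\sqrt nz_0$ and with $Q+2$ in place of $Q$. Apply also Markov's inequality to $\int_{B_3(0)}e^u$, whose mean is at most $27\pi n$. Outside an event of probability $(1+27\pi)n^{-Q-1}\le n^{-Q}$, we find that
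\begin{enumerate}
\item[(a)] every $z\in B_2(0)$ is within distance $2r$ of a point $z_1$ with $u(z_1)\ge-cnr^2$;
\item[(b)] $\int_{B_3(0)}e^u\le n^{Q+2}$.
\end{enumerate}
The rest of the proof is deterministic.

Take $z,z_1$ as in (a) and let $B=B_{3r}(z_1)$. Then $B_r(z)\subseteq B\subseteq B_3(0)$ for large $n$. By \eqref{eq:Poisson} we have $\Delta u\ge-4n$, and the function $u+n\abs{\,\cdot-z_1}^2$ is subharmonic. The submean inequality and (a) give
\begin{align*}
\fint_Bu\ge u(z_1)-9nr^2\ge-(c+9)nr^2.
\end{align*}
For the positive part $u^+$, Jensen's inequality and (b) give
\begin{align*}
\fint_Bu^+\le\log\Big(1+\fint_Be^u\Big)\lesssim\log n.
\end{align*}
Since $\abs u=2u^+-u$, we obtain \eqref{eq:LocalL1}.

Next, let $C\subseteq B_1(0)$ be a nonempty convex Borel set. Fix a smooth probability density $\phi$ with compact support in $B_1(0)$, and let $\phi_r=r^{-2}\phi(\cdot/r)$. Define $f_\pm=\eins_{C_\pm}\ast\phi_r$, where
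\begin{align*}
C_-=\{z:B_r(z)\subseteq C\},\qquad C_+=\{z:\dist(z,C)<r\}.
\end{align*}
Then $0\le f_-\le\eins_C\le f_+\le1$ and $\abs{\Delta f_\pm}\le\norm{\Delta\phi_r}_{L^1}\lesssim r^{-2}$. Both $f_+-f_-$ and $\Delta f_\pm$ vanish outside the set $A=\{z:\dist(z,\partial C)\le2r\}$. By convexity, $\partial C$ is a curve of length at most $2\pi$, so $A$ can be covered by $\mathcal O(1/r)$ discs of radius $r$ with centres in $B_2(0)$. It follows that $\int(f_+-f_-)\,d\mu_\infty\lesssim r$. Moreover, \eqref{eq:Poisson} and \eqref{eq:LocalL1} yield
\begin{align*}
\abs{\int f_\pm\,d(\mu_n-\mu_\infty)}=\frac1{4\pi n}\abs{\int u\,\Delta f_\pm}\lesssim\frac1{nr^2}\int_A\abs u\lesssim r.
\end{align*}
These two bounds imply $\abs{(\mu_n-\mu_\infty)(C)}\lesssim r$, uniformly in $C$.

The choice $C=B_1(0)$ shows that $\mu_n(\IC\setminus B_1(0))\lesssim r$. For an arbitrary convex Borel set $C$ we conclude that
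\[
\abs{(\mu_n-\mu_\infty)(C)}\le\abs{(\mu_n-\mu_\infty)(C\cap B_1(0))}+\mu_n(\IC\setminus B_1(0))\lesssim r.\qedhere
\]
\end{proof}

It remains to carry out the computation announced in the introduction.

\begin{proof}[Proof of Lemma \ref{lem:SecondMoment}]
For $T=[n]$ we have $G_S=\abs w^{2\abs S}$, so \eqref{eq:Gram} gives the formula for $\Phi_n$. With $t=n\abs z^2$, it follows that
\begin{align*}
\IE e^{u(z)}=\frac{e^{2nU_\infty(z)}}{n^n}\Phi_n(\sqrt nz)=
\begin{cases}
\displaystyle\frac{n!}{t^n}\sum_{j=0}^n\frac{t^j}{j!},&t\ge n,\\[3ex]
\displaystyle\frac{n!\,e^n}{n^n}\,e^{-t}\sum_{j=0}^n\frac{t^j}{j!},&t\le n.
\end{cases}
\end{align*}
For $t\ge n$ the last term of the sum is the largest, so the value lies in $[1,n+1]$. On $[0,n]$ the expression decreases in $t$, because $e^{-t}\sum_{j\le n}t^j/j!$ has derivative $-e^{-t}t^n/n!$. It therefore lies between its value at $t=n$, which is at least $1$, and its value at $t=0$, which is $n!\,e^n/n^n\le e\sqrt n$.
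\end{proof}

\appendix
\section{Appendix}\label{sec:Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Row}]
(i) Write $x_k=(\xi_1,\dots,\xi_n)$. Expanding the square, we get
\begin{align*}
q-\rank P-\norm{Pb}^2=\sum_iP_{ii}(\abs{\xi_i}^2-1)+2\Re\sum_{i<j}P_{ij}\overline{\xi_i}\xi_j-2\Re\langle x_k,Pb\rangle.
\end{align*}
All three terms on the right are centred. Each of the families $(\abs{\xi_i}^2-1)_i$, $(\overline{\xi_i}\xi_j)_{i<j}$ and $(\xi_i)_i$ is orthogonal in $L^2$. The second moments of the three terms are therefore at most $\kappa\sum_iP_{ii}^2$, $4\sum_{i<j}\abs{P_{ij}}^2$ and $4\norm{Pb}^2$. Since $\sum_{i,j}\abs{P_{ij}}^2=\rank P$, we obtain
\begin{align*}
\Var q\le3\cdot4\kappa\big(\rank P+\norm{Pb}^2\big)=12\kappa\,\IE q.
\end{align*}

(ii) The variable $Z=\abs{X_{ij}-\zeta}^2$ satisfies $\IE Z=1+\abs\zeta^2$ and $\IE Z^2\le8(\kappa+\abs\zeta^4)\le8\kappa(\IE Z)^2$. By the Paley--Zygmund inequality,
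\begin{align*}
\IP(Z>1/4)\ge\IP(Z>\IE Z/4)\ge\frac9{16}\,\frac{(\IE Z)^2}{\IE Z^2}\ge\frac1{16\kappa}.
\end{align*}
The claim follows from $1-s\le e^{-s}$.
\end{proof}

\end{document}
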